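# Tree Transducers and the Yields of Linear Context-Free Tree Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no class of tree languages that is closed under linear extended tree transducers has the weak generative capacity of linear context-free tree grammars. If the yields of such a class include those of these grammars, then they include a language that is not even indexed. Nothing is assumed about the shape of the trees or about how they are generated. The proof combines a width bound for indexed grammars with a method for prescribing trees through their yields. For bounded rank the boundary is exact: the context-free and the tree-adjoining languages are the only levels of the well-nested hierarchy that are the yields of a closed class.

## 1 Introduction

Context-free tree grammars (cftg) go back to Rounds [15], and their yields are the indexed languages [1, 6]. Computational linguistics mostly uses the *linear* cftg (l-cftg), which do not copy. Write $\mathcal W_p$ for the class of yield languages of l-cftg whose nonterminals have rank at most $p$. Then $\mathcal W_0$ consists of the context-free languages and $\mathcal W_1$ of the tree-adjoining languages. In general, $\mathcal W_p$ is the class of well-nested multiple context-free languages of fan-out $p+1$ [10, 16]. These classes are a standard model of mild context-sensitivity, and they admit efficient parsing [9].

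Syntax-based translation calls for a class of tree languages that is closed under linear extended tree transducers (l-xtt) [13], and hence under inverse linear tree homomorphisms. Arnold and Dauchet [2] showed that the context-free tree languages lack this property. Osterholzer, Dietze and Herrmann [14] showed that the linear ones lack it too, whereas the linear monadic ones have it. For higher ranks they proposed grammars over magmoids, whose nonterminals derive tuples of trees. That remedy also enlarges the class of yields. Such a grammar can put three copies of a Dyck word side by side, which no indexed grammar can do [4].

The counterexamples of [2, 14] concern particular trees. They leave room for another formalism that generates the same words, assigns other trees to them, and is closed under translation. We show that there is no such formalism.

> **Main theorem.** Let $\mathcal C$ be any class of tree languages that is closed under l-xtt. If every language in $\mathcal W_3$ is the yield of a member of $\mathcal C$, then some member of $\mathcal C$ has a yield that is not indexed.

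Thus neither the well-nested multiple context-free languages nor the indexed languages are the yields of a closed class, and neither is any class between them. We also prove that $\mathcal W_p$ is the class of yields of a closed class if and only if $p\le 1$.

The idea of the proof is the following. In our words, maximal blocks $a^n$ come in pairs of equal length, and the positions of these blocks form a *pairing*. We show that an indexed grammar, although it can copy, enforces only pairings of bounded *width*. Such a pairing can be taken apart into non-crossing pieces with few gaps. One inverse homomorphism, applied to a variant of the grammar in [14], produces pairings of unbounded width. So the yield of this preimage is not indexed.

It remains to deal with a class $\mathcal C$ that uses different trees. To this end, we surround each constituent by the two halves of a long word, called a *pin*. If a subtree contains one half and misses the other, then mirroring that subtree again produces a pairing of large width. Hence the trees of $\mathcal C$ must respect the pins. Erasing the pins then recovers the trees of our grammar inside $\mathcal C$.

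Several ingredients have predecessors. The grammar of Section 3 and the idea of counting defects are adapted from [14]. Replacing a subderivation by a short one is familiar from Gilman's shrinking lemma [8]. Kanazawa and Salvati [12] used decompositions of bounded imbalance against tree-adjoining grammars, and Yuyama [17] obtains a related reduction for well-nested grammars. The effect of mirroring a pin is modelled on the copying theorems of [4, 11]. The three-subtree induction in Section 4 is the usual one for layouts of trees [5].

Section 2 fixes notation, and Section 3 presents the grammar and the homomorphism. Pairings are studied in Section 4. Section 5 proves the width bound for indexed grammars. Section 6 introduces pins and proves the main theorem, and Section 7 treats bounded rank.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. A factor of a word is always understood together with its place of occurrence.

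**Runs.** Fix a letter $a$. A *run* of a word is a maximal factor in $a^+$, and its length is its *name*. A word is *$q$-balanced* if at most $q$ names belong to exactly one run. A language is $q$-balanced if all its words are.

A run of $y$ is *inner* if it contains neither the first nor the last letter of $y$. We use two evident facts.

- If $y$ is a factor of $w$, then every inner run of $y$ is a run of $w$. All but at most two of the runs of $w$ that start in $y$ are inner runs of $y$.
- A concatenation of $s$ words has at most $2s$ runs that are not inner runs of one of these words.

**Trees.** Tree languages are over finite ranked alphabets. For cftg and tree homomorphisms we use the standard notions, as in [14]. *Linear* means that no variable occurs twice in a right-hand side, and *simple* means that each occurs exactly once. Alternative right-hand sides are separated by $+$. We reserve a binary symbol $\gamma$ and abbreviate $\gamma(s,t)$ by $s\,t$, bracketing to the right.

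The *yield* $\mathrm{yd}(t)$ is the word of leaf labels of $t$, omitting a distinguished silent symbol. The notation extends to tree languages and to classes of them.

**Tree cones.** A *tree cone* is a class of tree languages that is closed under linear tree homomorphisms, inverse linear tree homomorphisms, and intersection with regular tree languages. These operations are computed by l-xtt, so a class closed under l-xtt is a tree cone. Our negative results invert only simple homomorphisms that map no symbol to a variable. They therefore hold whether or not l-xtt are allowed to have $\varepsilon$-rules.

**Indexed grammars.** Let $\mathrm{IND}$ be the class of indexed languages. Each of them is generated by an indexed grammar [1] with productions of the forms
$$A\to BC,\qquad A\to Bf,\qquad Af\to B,\qquad A\to t,$$
where $f$ is a stack symbol and $t$ is a letter or $\varepsilon$. A node of a derivation tree is labelled by a nonterminal and a stack, and the stack at the root is empty. The four forms respectively pass the stack to two children, push $f$, pop $f$, and discard the stack at a leaf. A derivation remains valid when the same word is put underneath all its stacks.

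## 3 The tree language $L$

### 3.1 The grammar $G$

Let $\delta_1,\delta_2$ be binary symbols, and let $a,c$ be leaves. The simple cftg $G$ has one nonterminal $A$, of rank 3. Its axiom is $\delta_1(c,A(c,c,\delta_2(c,c)))$, and its productions are
$$A(x_1,x_2,x_3)\to A(a\,x_1,\,a\,x_2,\,x_3)\;+\;A\bigl(c\,x_1,\,c,\,A(c,\,c\,x_2,\,x_3)\bigr)\;+\;\delta_2\bigl(x_1,\delta_1(x_2,x_3)\bigr).$$

Call a tree over $\{\gamma,a,c\}$ a *chain* if its last leaf is $c$. Let $R$ be the regular language of all trees
$$\delta_1\bigl(v_0,\delta_2(u_0,\ \delta_1(v_1,\delta_2(u_1,\ \cdots\ \delta_1(v_n,\delta_2(u_n,c))\cdots)))\bigr)\tag{1}$$
with chains $u_i$ and $v_i$. Then $\mathcal L(G)\subseteq R$.

A maximal nonempty sequence of applications of the first production to one occurrence of $A$ creates two runs of the same name. Every run arises in this way. Hence $\mathrm{yd}(\mathcal L(G))$ is $0$-balanced.

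### 3.2 The homomorphism $h$ and its preimage

Let $\sigma$ be ternary. Let $h$ fix $\gamma,a,c$, and let
$$h(\sigma(x_1,x_2,x_3))=\delta_1(x_2,\delta_2(x_1,x_3)).$$
The inverse of $h$ performs the familiar change from subject–verb–object to verb–subject–object order. Put $L=h^{-1}(\mathcal L(G))$. The preimage of the tree (1) is
$$\sigma\bigl(u_0,v_0,\sigma(u_1,v_1,\cdots\sigma(u_n,v_n,c)\cdots)\bigr).\tag{2}$$

Sections 4 and 5 prove the following theorem. The freedom in the choice of $M$ is needed in Section 6.

**Theorem 3.1.** *Let $\mathcal L(G)\subseteq M\subseteq R$ and $\mathrm{yd}(M)=\mathrm{yd}(\mathcal L(G))$. Then $\mathrm{yd}(h^{-1}(M))$ is not indexed. In particular, no context-free tree language has the same yield as $L$.*

## 4 Pairings and tangles

A *pairing* $\mu$ is a partition of a set $[2m]$ of *positions* into two-element sets, called *links*. Two disjoint sets of positions *cross* if there are $i<j<i'<j'$ with $i,i'$ in one set and $j,j'$ in the other.

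A link *leaves* $I\subseteq[2m]$ if exactly one of its positions lies in $I$. The *defect* $\mathrm{df}(I)$ is the number of links that leave $I$. Complementation preserves the defect. Both $\mathrm{df}(I\cup J)$ and $\mathrm{df}(I\cap J)$ are at most $\mathrm{df}(I)+\mathrm{df}(J)$. We write $\mu[I]$ for the set of links contained in $I$.

A word $w$ *displays* $\mu$ if it has runs $\rho_1,\dots,\rho_{2m}$, in this order, with the following property: for every link $\{i,j\}$, the runs $\rho_i$ and $\rho_j$ have the same name, and no third run of $w$ has that name. We call it the name of the link.

A *$k$-decomposition* of $\mu$ is a finite rooted tree labelled by subsets of $\mu$, with root label $\mu$. At every node, the label $Y$ and the labels $Y_1,\dots,Y_r$ of its children ($r\ge0$) must satisfy:

- **(W1)** The positions of the links in $Y$ form at most $k$ intervals.
- **(W2)** The $Y_i$ are pairwise disjoint subsets of $Y$, and links from different $Y_i$ do not cross.
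- **(W3)** At most $k$ links of $Y$ lie in none of the $Y_i$.

The *width* of $\mu$ is the least $k\ge1$ for which a $k$-decomposition exists.

Let $B_\ell=\{0,1\}^{\le\ell}$ be the complete binary tree of height $\ell$. Give its root the interval $[0,2^\ell]$, and give the children $\alpha0,\alpha1$ of a node $\alpha$ the left and right halves of the interval of $\alpha$. We say that $\alpha$ *abuts* $\beta$ if the interval of $\alpha$ ends where that of $\beta$ begins.

A *tangle of height $\ell$* is a pairing whose links are identified with the nodes of $B_\ell$, such that:

- **(T1)** Every node other than the root has a position adjacent to a position of its parent.
- **(T2)** If $\alpha$ abuts $\beta$, then $\alpha$ and $\beta$ cross.

**Lemma 4.1.** *For every $\ell$, some word of $\mathrm{yd}(L)$ displays a tangle of height $\ell$.*

*Proof.* Choose distinct positive numbers $n_\alpha$ for $\alpha\in B_\ell$, and let a derivation of $G$ follow $B_\ell$. At $\alpha$, apply the first production $n_\alpha$ times. Then apply the third production if $\alpha$ is a leaf. Otherwise apply the second, with the outer $A$ representing $\alpha0$ and the inner $A$ representing $\alpha1$.

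In the resulting tree (1), the chain $u_i$ lists one run for each node whose interval begins at $i$, from the lowest node to the highest. The chain $v_i$ does the same for the intervals that end at $i$. Thus $\alpha0$ is next to $\alpha$ in some $u_i$, and $\alpha1$ is next to $\alpha$ in some $v_j$. This gives (T1).

Suppose that $\alpha$ abuts $\beta$ at $i$. In the yield of (2), the first run of $\alpha$ precedes $u_i$, and the first run of $\beta$ lies in $u_i$. The second run of $\alpha$ lies in $v_i$, and the second run of $\beta$ follows $v_i$. This gives (T2). ∎

**Proposition 4.2.** *Let $k\ge1$. Every tangle of height $\ell>(5k+2)(4k+1)$ has width greater than $k$.*

*Proof.* Suppose that the tangle has a $k$-decomposition. A *boundary edge* of a label $Y$ is an edge of $B_\ell$ with exactly one end in $Y$. By (T1) and (W1), every label has at most $2k$ boundary edges.

A *cover* of $\alpha$ is a set of nodes in the subtree of $\alpha$ whose intervals tile that of $\alpha$. A label is *full* if it contains a cover of the node $0$ and a cover of the node $1$. The root label is full. Starting at the root of the decomposition, descend to a child with a full label for as long as possible. Let $Y_0\supseteq\dots\supseteq Y_n$ be the labels on this path, and put $Y_{n+1}=\emptyset$.

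A *side set* is the label of a node that is off the path but has its parent on the path. By (W2), links from different side sets do not cross. Let $X$ be the set of links that lie in no side set. By (W3),
$$|X\cap(Y_t\setminus Y_{t+1})|\le k\qquad(0\le t\le n).\tag{3}$$
By (T2), a sequence of nodes outside $X$, each abutting the next, lies in a single side set.

Call $\alpha$ *blocked* if some path from $\alpha$ down to a leaf lies entirely in $X$. If $\alpha$ is not blocked, then the topmost nodes outside $X$ in its subtree form a cover of $\alpha$. Put $\theta=4k+1$. The *height* of a node is its distance from the leaves.

*Claim 1. One of the nodes $0$ and $1$ is blocked.*

Otherwise both have covers outside $X$. Together these lie in one side set $Z$, which is therefore full. By the choice of the path, $Z$ labels a sibling of the node labelled $Y_t$, for some $1\le t\le n$. Now $Z$ contains a node whose interval ends at $2^{\ell-1}$, and $Y_t$ contains one whose interval begins there. These two links cross, contrary to (W2).

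*Claim 2. A blocked node of height at least $\theta$ has two incomparable blocked descendants at most $\theta$ levels below it.*

Let $\alpha_0,\alpha_1,\dots$ be a path in $X$ from the node down to a leaf. Let $\beta_i$ be the sibling of $\alpha_i$, for $i\in[\theta]$. Every $\alpha_i$ is blocked, so it suffices to find a blocked $\beta_i$. Suppose there is none.

On one side of the path there are at least $2k+1$ of the $\beta_i$. Taken from left to right, each $\beta_i$ on that side abuts the next. Their covers outside $X$ therefore lie in one side set $Z$. For each of these $\beta_i$, a path from $\alpha_{i-1}$ through $\beta_i$ to a node of its cover contains a boundary edge of $Z$. These paths are edge-disjoint, so $Z$ has more than $2k$ boundary edges. This is a contradiction.

By iteration, a blocked node of height at least $j\theta$ has $2^j$ pairwise incomparable blocked descendants at most $j\theta$ levels below it.

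*Claim 3. Let $r\ge1$, and let $\alpha$ be blocked and of height at least $(k+2r)\theta$. Then some $Y_t$ has at least $r$ boundary edges within the subtree of $\alpha$.*

Let $r=1$. The subtree contains at least $2^k>k$ nodes of $X$. By (3), some $Y_t$ contains one of them and misses another. So it has a boundary edge in the subtree.

For the step from $r$ to $r+1$, choose three pairwise incomparable blocked descendants of $\alpha$, at most $2\theta$ levels below it. The induction hypothesis gives indices for their subtrees, which we number so that $t_1\le t_2\le t_3$. The first subtree has a node outside $Y_{t_1}$, and hence outside $Y_{t_2}$. The third has a node in $Y_{t_3}$, and hence in $Y_{t_2}$. The path between these two nodes avoids the second subtree and contains a boundary edge of $Y_{t_2}$. Together with the $r$ boundary edges in the second subtree, this proves the claim.

Apply Claim 3 with $r=2k+1$ to the node from Claim 1. We obtain a label with more than $2k$ boundary edges, which is impossible. ∎

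The next lemma is our means of bounding defects.

**Lemma 4.3.** *Let $w$ display $\mu$ by the runs $\rho_i$. Let $y_1,\dots,y_s$ be non-overlapping factors of $w$, and let $O$ be the set of all $i$ such that $\rho_i$ starts in one of them. Let $z_1,\dots,z_t$ be further words. Suppose that some concatenation of these $s+t$ words, each used once, is $q$-balanced. Then, with at most $q+4s+2t$ exceptions, every link that leaves $O$ has the name of an inner run of some $z_j$.*

*Proof.* For all but $2s$ of the links that leave $O$, the name occurs exactly once among the inner runs of $y_1,\dots,y_s$. Suppose that such a name belongs to no inner run of any $z_j$. Then it either belongs to exactly one run of the concatenation, or it belongs to one of the at most $2(s+t)$ remaining runs. This leaves at most $q+2(s+t)$ names, and distinct links have distinct names. ∎

## 5 Derivation trees of indexed grammars

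**Theorem 5.1.** *For every $q$-balanced indexed language $K$, the pairings displayed by words of $K$ have bounded width.*

Fix a grammar for $K$ as in Section 2, with $N$ nonterminals. All constants below depend only on this grammar and on $q$. Fix also a word $w\in K$ that displays $\mu$ by $\rho_1,\dots,\rho_{2m}$, and a derivation tree of $w$.

Each node $\nu$ derives a factor of $w$. Let $I(\nu)$ be the interval of all $i$ such that $\rho_i$ starts in this factor. Put $H=2q+20$. We call $\nu$ *light* if $\mathrm{df}(I(\nu))\le H$, and *heavy* otherwise.

Let $\|\nu\|$ be the length of the stack at $\nu$. For $0\le j\le\|\nu\|$, the *$j$-exits* of $\nu$ are its topmost descendants with a stack shorter than $j$. They are pairwise incomparable, and they all carry the same stack, of length $j-1$. There are no $0$-exits. The $\|\nu\|$-exits are simply called *exits*.

**Lemma 5.2.** *Every node has at most $2N$ heavy exits.*

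*Proof.* Let $\eta,\eta',\eta''$ be distinct exits with the same nonterminal. We show that $\eta$ is light.

Replacing the subtree at $\eta$ by the one at $\eta'$ gives a derivation of a word in $K$. Apply Lemma 4.3 with $s=2$ and $t=1$, keeping the two factors to the left and right of $\eta$. It shows that all but $q+10$ of the links leaving $I(\eta)$ have their other position in $I(\eta')$. The same holds for $I(\eta'')$. Since these two intervals are disjoint, $\mathrm{df}(I(\eta))\le 2(q+10)=H$. ∎

Let $T(\nu)$ be $I(\nu)$ with the intervals of the heavy exits of $\nu$ removed.

**Lemma 5.3.** *There is a constant $D$ such that $\mathrm{df}(T(\nu))\le D$ for every node $\nu$.*

*Proof.* Let $A$ be the nonterminal at $\nu$. Let $f$ be its top stack symbol, or $\varepsilon$ if the stack is empty. Cut the subtree of $\nu$ at the exits, and remove the part below $f$ from all stacks. This gives a derivation
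$$Af\Rightarrow^*\zeta_0B_1\zeta_1\cdots B_r\zeta_r.\tag{4}$$
Here $B_1,\dots,B_r$ are the nonterminals at the heavy exits, so $r\le2N$. The words $\zeta_i$ consist of letters and of members of the set $Q$ of nonterminals at the light exits. All nonterminals on the right have empty stacks.

There are finitely many tuples $(A,f,B_1\cdots B_r,Q)$ with $r\le2N$. For each tuple that admits a derivation of the form (4), fix one. Let $\lambda$ bound the lengths of the right-hand sides of the fixed derivations.

At $\nu$, substitute the fixed derivation and restore the lower part of the stack. Continue from the displayed $B_i$ as at the $i$-th heavy exit. Continue from every occurrence of $B\in Q$ within the $\zeta_i$ as at one chosen light exit $\eta_B$ with that nonterminal.

The resulting word lies in $K$. It is a concatenation of the following pieces:

- the two factors to the left and right of $\nu$, and the factors of the $r$ heavy exits, each used once;
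- at most $\lambda$ further pieces, each a letter or the factor of some $\eta_B$.

In Lemma 4.3, the pieces of the first kind give $O=[2m]\setminus T(\nu)$. So all but $q+4(2N+2)+2\lambda$ of the links leaving $T(\nu)$ have a position in some $I(\eta_B)$. Since $I(\eta_B)\subseteq T(\nu)$, such a link leaves $I(\eta_B)$. There are at most $H$ of these links for each $B$. Hence $D=q+8N+8+2\lambda+NH$ suffices. ∎

The sets $T(\nu)$ need not be nested, because a light node may have heavy exits. We therefore modify them. A $j$-exit $\eta$ of $\nu$ is a *$j$-gap* of $\nu$ if all nodes on the path from $\nu$ to $\eta$, except possibly $\nu$, are heavy. Let $Z(\nu,j)$ be $I(\nu)$ with the intervals of the $j$-gaps removed. Call $(\nu,j)$ *admissible* if $\nu$ is light or $j=\|\nu\|$.

**Lemma 5.4.** *If $(\nu,j)$ is admissible, then $\nu$ has at most $2N$ $j$-gaps, and $\mathrm{df}(Z(\nu,j))\le D'$, where $D'=D+(2N+1)H$.*

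*Proof.* Let $\pi$ be the nearest ancestor of $\nu$ with $\|\pi\|=j$, allowing $\pi=\nu$. The $j$-exits of $\nu$ are the exits of $\pi$ below $\nu$, and the other exits of $\pi$ are incomparable with $\nu$. So at most $2N$ of the $j$-exits are heavy, and removing their intervals from $I(\nu)$ leaves $T(\pi)\cap I(\nu)$. This set has defect at most $D+H$, because $\pi=\nu$ or $\nu$ is light.

For each heavy $j$-exit that is not a $j$-gap, choose a light node $\kappa$ strictly between $\nu$ and this exit. No $j$-gap is comparable with $\kappa$. Hence $Z(\nu,j)$ is the union of $T(\pi)\cap I(\nu)$ and the at most $2N$ intervals $I(\kappa)$. Each of these intervals has defect at most $H$. ∎

*Proof of Theorem 5.1.* Order the pairs $(\nu,j)$ first by the size of the subtree at $\nu$, and then by $\|\nu\|-j$. We claim that for every admissible pair, $Z(\nu,j)$ either has at most one element, or is a disjoint union of at most $2N+1$ pairwise non-crossing sets that belong to smaller admissible pairs.

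For any node $\kappa$ and any $j<\|\kappa\|$, the $j$-gaps of $\kappa$ are exactly the $j$-gaps of its $(j+1)$-gaps. Therefore
$$Z(\kappa,j)=Z(\kappa,j+1)\ \cup\bigcup_{\eta\text{ a }(j+1)\text{-gap of }\kappa}Z(\eta,j).\tag{5}$$
Each $(\eta,j)$ is admissible, since $\|\eta\|=j$. The set $Z(\eta,j)$ lies in the interval $I(\eta)$, which meets no other term on the right. So the terms are disjoint and do not cross.

If $j<\|\nu\|$, then $\nu$ is light, and (5) with $\kappa=\nu$ proves the claim. Let now $j=\|\nu\|$. If $\nu$ is a leaf, then $|I(\nu)|\le1$. Otherwise, split $Z(\nu,j)$ along the intervals $I(\kappa)$ of the children $\kappa$ of $\nu$.

- If $\kappa$ is light, its part is $I(\kappa)=Z(\kappa,0)$.
- If $\kappa$ is heavy and $\|\kappa\|=j-1$, its part is empty.
- If $\kappa$ is heavy and $\|\kappa\|=j$, its part is $Z(\kappa,j)$.
- If $\kappa$ is heavy and $\|\kappa\|=j+1$, then it is the only child. Its part is $Z(\kappa,j)$, which we split by (5).

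All pairs obtained are admissible, and Lemma 5.4 bounds their number. This proves the claim.

Apply the claim recursively, beginning with $Z(\text{root},0)=[2m]$. Label the node for a set $Z$ by $\mu[Z]$. Then (W2) holds.

The set $Z$ consists of at most $2N+1$ intervals, and the links of $\mu[Z]$ occupy all but at most $D'$ of its positions. Moreover, a link of $\mu[Z]$ that is contained in none of the parts of $Z$ leaves one of them. So (W1) and (W3) hold with $k=(2N+1)(D'+1)$. ∎

*Proof of Theorem 3.1.* Passing from (1) to (2) permutes chains, each of which ends in $c$. This preserves the number of runs of every name. Hence $\mathrm{yd}(h^{-1}(M))$ is $0$-balanced. It contains $\mathrm{yd}(L)$, so by Lemma 4.1 and Proposition 4.2 it displays pairings of unbounded width. By Theorem 5.1, it is not indexed. ∎

## 6 From yields to trees

We need two operations on trees whose inner nodes are all labelled $\gamma$. *Mirroring* a subtree exchanges the two children at each of its inner nodes. It reverses the corresponding factor of the yield.

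If a tree $s$ has a leaf labelled $a$ or $c$, its *core* is obtained by removing all subtrees without such a leaf and then contracting the nodes with one child. A *constituent* of a tree is the set of leaves below one of its nodes. The constituents of the core are the nonempty restrictions of the constituents of $s$ to the leaves labelled $a$ or $c$.

**Lemma 6.1.** *Let $\mathcal C$ be a tree cone, and let $T\in\mathcal C$ use only $\gamma$ at inner nodes. Then $\mathcal C$ contains the language of all trees obtained from a tree of $T$ by mirroring one subtree. If every tree of $T$ has a core, then $\mathcal C$ also contains the language of these cores.*

*Proof.* We can mark nodes by taking the preimage under the homomorphism that forgets the marks. An intersection then enforces any regular condition on the marking.

For mirroring, mark exactly the inner nodes of one subtree, and map the marked symbol to $\gamma(x_2,x_1)$.

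For cores, mark a node by $1$ if its right subtree has no leaf $a$ or $c$. Otherwise, mark it by $2$ if its left subtree has none. Map the symbol marked $i$ to $x_i$. ∎

Let $b,d$ be new leaves. A *pin* is a terminal tree derived from $P(x)$ by the productions
$$P(x)\to d\;Q(x\,d),\qquad Q(x)\to b\;Q(x\,b)\;+\;d\;P(P(x\,d))\;+\;d\,x\,d.$$
The yield of a pin has the form $WxW'$, and we call $W$ and $W'$ its *halves*.

Given positive numbers $n_\alpha$ for $\alpha\in B_\ell$, write $\langle\alpha\rangle=d\,b^{n_\alpha}d$. There is a pin *of height $\ell$* with halves $W_\varepsilon$ and $W'_\varepsilon$, defined as follows. At a leaf, $W_\alpha=W'_\alpha=\langle\alpha\rangle$. At an inner node,
$$W_\alpha=\langle\alpha\rangle\,W_{\alpha0}W_{\alpha1},\qquad W'_\alpha=\langle\alpha\rangle\,W'_{\alpha1}W'_{\alpha0}.\tag{6}$$

**Proposition 6.2.** *Let $p\ge1$, and let $\mathcal C$ be a tree cone with $\mathcal W_p\subseteq\mathrm{yd}(\mathcal C)\subseteq\mathrm{IND}$. Let $M$ be generated by a simple cftg over $\{\gamma,a,c\}$ with nonterminals of rank at most $p$. Then $\mathcal C$ contains a language $M'$ over $\{\gamma,a,c\}$ with $M\subseteq M'$ and $\mathrm{yd}(M')=\mathrm{yd}(M)$.*

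*Proof.* In the grammar for $M$, replace every $\gamma(s_1,s_2)$ by $\gamma(P(s_1),P(s_2))$. Then add the productions for $P$ and $Q$. The new grammar generates the trees of $M$ with an arbitrary pin inserted into each edge. Its yield language $K$ lies in $\mathcal W_p$, so $K=\mathrm{yd}(T)$ for some $T\in\mathcal C$.

A linear homomorphism erases the unary symbols of $T$ and replaces each symbol of higher rank by a comb of $\gamma$'s. This preserves yields, so we may assume that all inner nodes are labelled $\gamma$. Let $M'$ be the language of cores of $T$. Then $M'\in\mathcal C$ and $\mathrm{yd}(M')=\mathrm{yd}(M)$. It remains to prove that $M\subseteq M'$.

For the rest of this proof, runs are runs of the letter $b$. In a word of $K$, every name belongs to an even number of runs. Suppose that $y_1y_2y_3\in K$ is changed into $y_1y_2^Ry_3$, where $y_2^R$ is the reversal of $y_2$. Each of these two words has at most six runs that are not inner runs of its three factors. Call their names *affected*. There are at most $12$ affected names, and every other name keeps its number of runs.

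Let $T_1\in\mathcal C$ be obtained from $T$ by mirroring one subtree. Then $\mathrm{yd}(T_1)$ is indexed and $12$-balanced. By Theorem 5.1 and Proposition 4.2, there is an $\ell$ such that no word of $\mathrm{yd}(T_1)$ displays a tangle of height $\ell$.

Let $t\in M$. Insert a pin of height $\ell+4$ into each edge of $t$, choosing all the numbers $n_\alpha$ in all pins to be distinct. Let $s\in T$ have the same yield as the resulting tree.

*Claim. No subtree of $s$ contains all of one half of a pin and no letter of its other half.*

Suppose that some subtree does, and mirror it. This reverses exactly one half of the pin. By (6), the node $\alpha$ is next to $\alpha0$ in the first half and next to $\alpha1$ in the second. Reversal preserves this adjacency.

Also by (6), two incomparable nodes originally occur in opposite orders in the two halves. After the reversal they occur in the same order, so their links cross. In particular, abutting nodes cross.

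One of the $16$ subtrees of height $\ell$ in $B_{\ell+4}$ has no affected name. Its runs display a tangle of height $\ell$ in a word of $\mathrm{yd}(T_1)$. This contradiction proves the claim.

Now consider an edge of $t$, and let $W,W'$ be the halves of its pin. In $s$, let $\nu$ be the lowest common ancestor of the last letter of $W$ and the first letter of $W'$. The left subtree of $\nu$ contains the last letter of $W$ and no letter of $W'$. By the claim, it does not contain all of $W$. Likewise, the right subtree does not contain all of $W'$.

So the yield of $\nu$ begins within $W$ and ends within $W'$. Its letters $a$ and $c$ are exactly the leaves of $t$ below the chosen edge.

Thus every constituent of $t$ is a constituent of the core of $s$. Both are binary trees on the same sequence of leaves, so they have equally many constituents, and they are determined by them. Hence $t$ is the core of $s$, and $t\in M'$. ∎

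We can now prove the main theorem.

**Theorem 6.3.** *There is no tree cone $\mathcal C$ with $\mathcal W_3\subseteq\mathrm{yd}(\mathcal C)\subseteq\mathrm{IND}$.*

*Proof.* Suppose that $\mathcal C$ is such a cone. Let $g$ rename $\delta_1$ and $\delta_2$ to $\gamma$, and apply Proposition 6.2 to $g(\mathcal L(G))$. With the resulting $M'\in\mathcal C$, put $M=g^{-1}(M')\cap R$.

Then $\mathcal L(G)\subseteq M\subseteq R$ and $\mathrm{yd}(M)=\mathrm{yd}(\mathcal L(G))$. The language $h^{-1}(M)$ belongs to $\mathcal C$, but by Theorem 3.1 its yield is not indexed. ∎

## 7 Grammars of bounded rank

In this section, runs are again runs of $a$. We determine which of the classes $\mathcal W_p$ are the yields of a tree cone.

**Theorem 7.1.** *There is a tree cone $\mathcal C$ with $\mathrm{yd}(\mathcal C)=\mathcal W_p$ if and only if $p\le1$. Moreover, no tree cone satisfies $\mathcal W_2\subseteq\mathrm{yd}(\mathcal C)\subseteq\mathcal W_p$ for any $p$.*

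The proof needs a width bound that depends on the rank alone. We use the following normal form [9, 10, 16]. Every language in $\mathcal W_p$ is the yield language of a simple cftg that has nonterminals of rank at most $p$, a start symbol of rank $0$, and at most two nonterminals in each right-hand side.

**Lemma 7.2.** *Let $K\in\mathcal W_p$ be $0$-balanced. There is a number $\lambda$ such that every pairing displayed by a word of $K$ with names greater than $\lambda$ has width at most $15p+23$.*

*Proof.* Take a grammar in normal form. For each nonterminal that derives a terminal tree, fix one such tree. Let $\lambda$ bound the number of leaves in these trees and in all right-hand sides.

Consider a derivation tree of a word $w$ that displays $\mu$ as in the statement. Its nodes are applications of productions. The subderivation at a node $\nu$ contributes a connected part of the derived tree, with at most $p$ holes. So its letters form at most $p+1$ factors of $w$.

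Let $J(\nu)$ be the set of all $i$ such that $\rho_i$ starts in one of these factors. It consists of at most $p+1$ intervals. The sets of two siblings are disjoint and do not cross, since they come from disjoint connected parts of an ordered tree.

Replace the subderivation at $\nu$ by a derivation of the fixed tree for its nonterminal. The new yield consists of at most $p+2$ retained factors and at most $p+1$ new words. The new words are too short to contain a run with the name of a link. Hence Lemma 4.3 gives
$$\mathrm{df}(J(\nu))\le4(p+2)+2(p+1)=6p+10.$$

The letters contributed by the production at $\nu$ itself form at most $3(p+1)$ factors of $w$, each of length at most $\lambda$. A run $\rho_i$ that starts in such a factor contains its last letter. So at most $3p+3$ positions of $J(\nu)$ belong to no child of $\nu$.

Label $\nu$ by $\mu[J(\nu)]$. Then (W2) holds, and (W1) holds with $7p+11$ intervals. Finally, (W3) holds with $3p+3+2(6p+10)=15p+23$ links. ∎

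*Proof of Theorem 7.1.* The regular tree languages form a tree cone [7], which settles $p=0$. The linear monadic context-free tree languages are closed under inverse linear homomorphisms and under regular intersection [14, Theorem 8.1 and its proof]. For closure under a linear homomorphism, apply it to the right-hand sides of a nondeleting grammar without useless nonterminals. This settles $p=1$.

Now suppose that $\mathcal C$ is a tree cone with $\mathcal W_2\subseteq\mathrm{yd}(\mathcal C)\subseteq\mathcal W_p$. Let $M$ be generated from $S$ by
$$S\to A(c,c)\;S\;+\;c,\qquad A(x_1,x_2)\to A(a\,x_1,\,a\,x_2)\;+\;x_1\,x_2.$$
Its yield language is $\{a^nc\,a^nc\mid n\ge0\}^*c$, which is $0$-balanced. Proposition 6.2 provides $M'\in\mathcal C$ with $M\subseteq M'$ and the same yield language.

By Lemma 4.1 and Proposition 4.2, there is a pairing $\mu=\{\{i_1,j_1\},\dots,\{i_m,j_m\}\}$ of width greater than $15p+23$. Let $\tau$ have rank $2m$. Let the simple homomorphism $h_\mu$ fix $\gamma,a,c$ and satisfy
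$$h_\mu(\tau(x_1,\dots,x_{2m}))=(x_{i_1}x_{j_1})\,(x_{i_2}x_{j_2})\cdots(x_{i_m}x_{j_m})\,c.$$
Intersect $h_\mu^{-1}(M')$ with the regular language of trees that have root $\tau$ and chains as direct subtrees. The result belongs to $\mathcal C$, so its yield language $K$ lies in $\mathcal W_p$.

Permuting chains preserves the runs, so $K$ is $0$-balanced. Since $M\subseteq M'$, the words of $K$ display $\mu$ with arbitrarily large names. This contradicts Lemma 7.2. ∎

## 8 Conclusion

Beyond the tree-adjoining languages, the failure of closure found in [14] is forced by the words of the well-nested hierarchy, whatever trees are assigned to them. A formalism that covers $\mathcal W_3$ and is closed under linear extended tree transducers must generate non-indexed languages. The increase in weak generative capacity that comes with grammars over magmoids therefore cannot be avoided altogether.

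Theorem 6.3 needs homomorphisms in both directions. The linear context-free tree languages are closed under linear homomorphisms and regular intersection. On the other hand, the languages of Greibach cftg are closed under inverse linear homomorphisms [3], and every cftg can be made Greibach without changing its yields by adding dummy unary symbols.

Two questions remain open. Forming cores deletes subtrees, so our proof does not cover classes that are closed only under nondeleting transducers. We also do not know whether some tree cone satisfies $\mathcal W_2\subseteq\mathrm{yd}(\mathcal C)\subseteq\mathrm{IND}$. By Theorem 7.1, its yields could not lie within any single $\mathcal W_p$.
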